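\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introquestion}[intro]{Question}
\newtheorem{introthm}[intro]{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{chunk}[theorem]{}

\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\x}{\bm{x}}
\newcommand{\HH}{\operatorname{H}}
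\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title[Annihilators inside parameter ideals]{Parameter ideals containing annihilators of minimal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fouli and Huneke asked whether the annihilator of an ideal of height zero in a local ring can lie in a parameter ideal. It cannot in dimension one, and over Gorenstein rings the same conclusion is a form of the monomial theorem. We show that it can in reduced Cohen--Macaulay rings of every dimension at least two. Moreover, this behavior detects the Gorenstein property: a complete normal Cohen--Macaulay domain is Gorenstein exactly when no such containment occurs in any of its tensor powers over a Noether normalization. In prime characteristic we obtain a parallel criterion in terms of Fedder's colon ideals. Finally, over an arbitrary complete local ring, we use the trace of the canonical module to restrict the parameter ideals that can occur.
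\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the position of annihilators relative to parameter ideals in a noetherian local ring. For Gorenstein rings this is closely tied to the homological conjectures. Simon and Strooker observed that if $R$ is Gorenstein and $I$ is a nonzero ideal of zero divisors, then $R/I$ satisfies the monomial conjecture if and only if $\ann_R(I)$ lies in no parameter ideal of $R$; see \cite[Section~6]{FH}, and also \cite{SS}. The monomial conjecture is a theorem of Hochster \cite{Ho73} for rings containing a field and of Andr\'e \cite{An} in general. So over a Gorenstein ring such an annihilator always escapes every parameter ideal.

While studying the Dutta--Roberts characterization of systems of parameters \cite{DR}, Fouli and Huneke were led to ask whether the Gorenstein hypothesis is needed \cite[Section~6]{FH}.

\begin{introquestion}\label{q_intro}
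Let $R$ be a noetherian local ring and $I$ an ideal of height zero. Can $\ann_R(I)$ be contained in an ideal generated by a system of parameters?
\end{introquestion}

They proved that the answer is no in dimension one, and they report that their calculations strongly suggest it is always no. We are not aware of an answer in higher dimension. We show that the expectation fails, even under strong hypotheses on the ring.

\begin{introthm}\label{t_intro_example}
Fix a field $k$ and integers $d\ges 2$ and $\ell\ges 1$. There is a complete reduced Cohen--Macaulay local $k$-algebra $(R,\m)$ of dimension $d$, type two and embedding codimension two, with a minimal prime $\p$ and a system of parameters $\x$ such that
\[
\ann_R(\p)\subseteq (\x)\subseteq \m^\ell\,.
\]
\end{introthm}

By the two results recalled above, none of the dimension, the type and the codimension can be taken below two. The smallest example is elementary. It is the chain of three planes $k[[a,b,u,v]]/(bu,uv,av)$, in which $\ann(u,v)=(ab)$ lies in $(a+v,\,b+u)$.

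Our main result shows that this is no accident. Every normal Cohen--Macaulay singularity that is not Gorenstein produces such examples, so the statement of Simon and Strooker has a converse.

\begin{introthm}\label{t_intro_main}
Let $R$ be a complete normal Cohen--Macaulay local domain, and let $A\subseteq R$ be a regular local subring, with the same residue field, over which $R$ is finite. Write $R_n$ for the Cohen--Macaulay local ring $R\otimes_A\cdots\otimes_AR$, with $n$ factors.
\begin{enumerate}[\rm(1)]
\item If $R$ is Gorenstein, then Question~\ref{q_intro} has a negative answer over every $R_n$.
\item If $R$ is not Gorenstein, then for each system of parameters $\x$ of $A$ and all $n\gg0$, the parameter ideal $(\x)R_n$ contains the annihilator of every minimal prime of $R_n$.
\end{enumerate}
\end{introthm}

There is no restriction on the characteristic, and mixed characteristic is allowed. A version for domains that are not normal is proved in Section~\ref{s_main}. The proof has two ingredients. Lemma~\ref{l_criterion} translates the containment in Question~\ref{q_intro} into the vanishing of certain classes in the top local cohomology of the canonical module modulo $I$. Lemma~\ref{l_vanishing} shows that these classes do vanish in high powers of a nonprincipal ideal. The latter rests on the Hartshorne--Lichtenbaum theorem, applied on a normalized blowup.

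In prime characteristic, Frobenius powers can take the place of tensor powers. The result is a characterization of Gorenstein rings by the colon ideals of Fedder's criterion for $F$-purity \cite{Fe}.

\begin{introthm}\label{t_intro_frobenius}
Let $Q$ be a complete regular local ring of characteristic $p>0$, and let $R=Q/\fa$ be normal and Cohen--Macaulay. Fix a sequence $\x$ in $Q$ that maps to a system of parameters of $R$. Then $R$ is Gorenstein if and only if
\[
(\fa^{[q]}:\fa)\not\subseteq \fa^{[q]}+(\x)\quad\text{for every power $q$ of $p$.}
\]
\end{introthm}

In Section~\ref{s_general} we drop the Cohen--Macaulay hypothesis and ask which parameter ideals can contain an annihilator. They are constrained by the trace $\tr(\omega)$ of the canonical module. Below, $\ell\ell$ denotes Loewy length.

\begin{introthm}\label{t_intro_trace}
Let $(R,\m)$ be a complete local ring of positive dimension, $I$ an ideal with $\dim R/I=\dim R$, and $\x$ a system of parameters. If $\ann_R(I)\subseteq(\x)\subseteq\m^\ell$, then
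\[
\ell\les \ell\ell\bigl(R/\tr(\omega)\bigr)\,.
\]
In particular, Question~\ref{q_intro} has a negative answer over quasi-Gorenstein rings.
\end{introthm}

Question~\ref{q_intro} is distinct from the main question of \cite{FH}, which concerns the injectivity of a determinantal map. We do not address that question here.

\section{Local cohomology classes and the canonical module}\label{s_background}

In this section we fix notation and reformulate Question~\ref{q_intro} for Cohen--Macaulay rings. Throughout, $(R,\m,k)$ is a commutative noetherian local ring of dimension $d\ges1$, and $E$ is the injective hull of $k$. We refer to \cite{BH} for local duality and canonical modules, and to \cite{HS} for integral closure.

\begin{chunk}\label{c_classes}
Let $\x=x_1,\ldots,x_d$ be a system of parameters. For any $R$-module $M$ one has
\[
\HH^d_\m(M)=\varinjlim_t M/(x_1^t,\ldots,x_d^t)M\cong M\otimes_R\HH^d_\m(R)\,,
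\]
where the transition maps are multiplication by $x_1\cdots x_d$. For $w\in M$, let $[w/\x]$ be the class of $w$ coming from the term $t=1$. It corresponds to $w\otimes[1/\x]$, and it is annihilated by $(\x)$. By construction,
\begin{equation}\label{e_zero}
[w/\x]=0\iff (x_1\cdots x_d)^{t-1}w\in(x_1^t,\ldots,x_d^t)M\text{ for some }t\ges 1\,.
\end{equation}
If $\x$ is regular on $M$, then the transition maps are injective, so $[w/\x]=0$ if and only if $w\in\x M$.

We say that $M$ is \emph{$\x$-null} if $[w/\x]=0$ for all $w\in M$. By \eqref{e_zero}, this depends only on the action of $\x$ on $M$. It can be checked on generators. It passes to homomorphic images, and to sums of submodules.
\end{chunk}

\begin{chunk}\label{c_compare}
Let $f\colon M\to N$ be a map of finitely generated $R$-modules with $\dim\ker f\les d-1$ and $\dim\coker f\les d-2$. The long exact sequences in local cohomology and Grothendieck vanishing show that $\HH^d_\m(f)$ is bijective. In particular, if $R$ is a domain and $f$ is surjective with torsion kernel, then $M$ is $\x$-null if and only if $N$ is.
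\end{chunk}

\begin{chunk}\label{c_canonical}
Assume $R$ is complete. Its \emph{canonical module} is $\omega=\Hom_R(\HH^d_\m(R),E)$. For every $R$-module $M$, adjunction gives a natural isomorphism
\begin{equation}\label{e_duality}
\Hom_R(M,\omega)\cong\Hom_R(\HH^d_\m(M),E)\,.
\end{equation}
It sends $f$ to the composite of $\HH^d_\m(f)$ with the evaluation map $\HH^d_\m(\omega)\to E$.

If $R$ is Cohen--Macaulay, then the evaluation map is bijective, $\omega$ is maximal Cohen--Macaulay, $\Hom_R(\omega,\omega)=R$, and $\omega/\x\omega$ is a faithful $R/(\x)$-module.

If $R$ is a domain, then $\omega$ is isomorphic to a nonzero ideal $\w$, called a \emph{canonical ideal}. In this case we write $\overline R$ for the normalization of $R$. It is a complete local domain and is finite over $R$.
\end{chunk}

\begin{chunk}\label{c_monomial}
Let $R$ be a complete local domain with system of parameters $\x$. There exists an $R$-algebra $B$ with $\x B\neq B$ on which $\x$ is a regular sequence; see \cite{HH} for rings containing a field and \cite{An} in general. It follows that $[1/\x]\neq0$ in $\HH^d_\m(R)$. This is the monomial theorem.
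\end{chunk}

When $R$ is Gorenstein, the next lemma is the duality behind the observation of Simon and Strooker.

\begin{lemma}\label{l_criterion}
Let $R$ be complete and Cohen--Macaulay, $I$ an ideal, and $\x$ a system of parameters. Then $\ann_R(I)\subseteq(\x)$ if and only if $\omega/I\omega$ is $\x$-null.
\end{lemma}

\begin{proof}
Since $\Hom_R(\omega,\omega)=R$, the maps $\omega/I\omega\to\omega$ are exactly those induced by multiplication by elements $r\in\ann_R(I)$. Maps to $E$ separate the elements of any module. So by \eqref{e_duality}, for $w\in\omega$, the class $[w/\x]$ vanishes in $\HH^d_\m(\omega/I\omega)$ if and only if $[rw/\x]=0$ in $\HH^d_\m(\omega)$ for all $r\in\ann_R(I)$. As $\x$ is regular on $\omega$, the latter says that $rw\in\x\omega$.

Thus $\omega/I\omega$ is $\x$-null precisely when $\ann_R(I)$ annihilates $\omega/\x\omega$. This module is faithful over $R/(\x)$, which gives the claim.
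\end{proof}

\section{Main result}\label{s_main}

Here we prove Theorem~\ref{t_intro_main}, in a form that does not require normality.

\begin{notation}\label{n_powers}
Let $R$ be a complete Cohen--Macaulay local domain with canonical ideal $\w$. Let $A\subseteq R$ be a regular local subring, with residue field $k$, over which $R$ is finite. Such a subring exists by Cohen's structure theorem, and $R$ is free over it. For $n\ges 1$ set
\[
R_n=R\otimes_A\cdots\otimes_AR\qquad(n\text{ factors}).
\]
This is a finite free $A$-algebra. Its closed fiber is a tensor product of artinian local $k$-algebras with residue field $k$, and so is local. Hence $R_n$ is a complete Cohen--Macaulay local ring of dimension $d$. It is reduced whenever the extension of fraction fields of $A\subseteq R$ is separable, since it then embeds in a tensor power of a separable field extension.
\end{notation}

\begin{theorem}\label{t_main}
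In the setting of Notation~\ref{n_powers}, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The ideal $\w\overline R$ is not principal.
\item For each system of parameters $\x$ of $A$ there is an integer $n_0$ such that
\[
\ann_{R_n}(\q)\subseteq(\x)R_n
\]
for all $n\ges n_0$ and all minimal primes $\q$ of $R_n$.
\item For some $n\ges1$, the annihilator of an ideal of height zero in $R_n$ is contained in a parameter ideal of $R_n$.
\end{enumerate}
\end{theorem}

We prove the theorem after two lemmas. They concern arbitrary ideals, and they make no use of the Cohen--Macaulay property.

\begin{lemma}\label{l_rees}
Let $(R,\m)$ be a complete normal local domain and $\w$ an ideal that is not principal. Set $\mathcal R=\bigoplus_{n\ges0}\overline{\w^n}\,T^n$. Then each element of $\HH^d_\m(\mathcal R)$ is annihilated by a power of the ideal $(\w T)\mathcal R$.
\end{lemma}

\begin{proof}
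As $R$ is normal, $\mathcal R$ is the normalization of the Rees algebra $R[\w T]$. As $R$ is excellent, $\mathcal R$ is a finitely generated $R$-algebra. The ideal $\w$ is finitely generated, so it suffices to show that $\HH^d_\m(\mathcal R_{fT})=0$ for each nonzero $f\in\w$.

Let $C$ be the degree zero part of $\mathcal R_{fT}$. It is a normal, finitely generated $R$-subalgebra of the fraction field of $R$, and $\w C=fC$. Moreover $\mathcal R_{fT}=C[(fT)^{\pm1}]$ is a free $C$-module. It therefore suffices to prove that $\HH^d_{\m C_\n}(C_\n)=0$ for every maximal ideal $\n$ of $C$ containing $\m$.

We claim that $\m C_\n$ is not $\n C_\n$-primary. If it were, then $C$ would be quasi-finite over $R$ at $\n$. Since $R$ is normal and $R\subseteq C$ is birational, Zariski's Main Theorem would give $C_\n=R$. Then $\w=\w C_\n=fC_\n$ would be principal, contrary to the hypothesis.

By the dimension inequality, $\dim C_\n\les d$. If $\dim C_\n<d$, we are done by Grothendieck vanishing. Suppose $\dim C_\n=d$. The ring $C_\n$ is excellent and normal, so its completion is a domain, and by the claim $\m$ generates an ideal of positive dimension in this completion. The Hartshorne--Lichtenbaum theorem \cite{Ha} states that the top local cohomology of a complete local domain vanishes when it is supported in an ideal of positive dimension. Thus $\HH^d_{\m C_\n}(C_\n)=0$ by flat base change.
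\end{proof}

\begin{lemma}\label{l_vanishing}
Let $(R,\m)$ be a complete local domain, $\x$ a system of parameters, and $\w$ an ideal such that $\w\overline R$ is not principal. There is an integer $m_0$ such that, for all $m\ges m_0$, every reduction $\fb$ of $\w^m$ is $\x$-null.
\end{lemma}

\begin{proof}
Choose a nonzero $c\in R$ with $c\overline R\subseteq R$. Since $\dim R/(c)<d$, multiplication by $c$ is surjective on $\HH^d_\m(R)$. Hence $[1/\x]=c\eta$ for some $\eta\in\HH^d_\m(R)$.

Set $\mathfrak v=\w\overline R$ and $\mathcal R=\bigoplus_{m\ges 0}\overline{\mathfrak v^m}\,T^m$. The ideal $\m\overline R$ is primary to the maximal ideal of $\overline R$. We may therefore apply Lemma~\ref{l_rees}, over $\overline R$, to the element
\[
1\otimes\eta\in\mathcal R\otimes_R\HH^d_\m(R)\cong\HH^d_\m(\mathcal R)\,.
\]
It yields an integer $m_0$ such that $\mathfrak v^mT^m$ annihilates $1\otimes\eta$ for all $m\ges m_0$. Taking the component of degree $m$, we get
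\[
b\otimes\eta=0\quad\text{in }\ \overline{\mathfrak v^m}\otimes_R\HH^d_\m(R)\,,\quad\text{for all }b\in\mathfrak v^m\,.
\]

Let $\fb$ be a reduction of $\w^m$, with $m\ges m_0$, and let $b\in\fb$. The inclusion $\fb\overline R\subseteq\overline{\mathfrak v^m}$ is an equality at each prime of $\overline R$ of height at most one, because the localization there is a field or a discrete valuation ring. Its cokernel thus has dimension at most $d-2$. By \ref{c_compare}, we conclude that $b\otimes\eta=0$ already in $\fb\overline R\otimes_R\HH^d_\m(R)$.

Finally, multiplication by $c$ is an $R$-linear map $\fb\overline R\to\fb$. The induced map on top local cohomology sends $b\otimes\eta$ to
\[
cb\otimes\eta=b\otimes c\eta=[b/\x]\,.
\]
Therefore $[b/\x]=0$ in $\HH^d_\m(\fb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Since $R$ is finite free over $A$, the canonical module of $R_n$ is
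\[
\omega_n=\Hom_A(R_n,A)\cong\Hom_A(R,A)^{\otimes_An}\cong\w^{\otimes_An}\,.
\]
Let $\q$ be a minimal prime of $R_n$ and set $S=R_n/\q$. As $R_n$ is flat over $A$, we have $\q\cap A=0$. So $S$ is a domain of dimension $d$ that is finite over $A$. The $n$ factors of $R_n$ give $A$-algebra maps $\sigma_1,\ldots,\sigma_n\colon R\to S$. Each is injective, because its kernel contracts to zero in $A$ and $R$ is a domain that is integral over $A$. With this notation,
\begin{equation}\label{e_restriction}
\omega_n/\q\omega_n\cong(\w\otimes_{R,\sigma_1}S)\otimes_S\cdots\otimes_S(\w\otimes_{R,\sigma_n}S)\,.
\end{equation}

(1)$\Rightarrow$(2). Let $\x$ be a system of parameters of $A$. By Lemma~\ref{l_vanishing} there is an $m\ges1$ such that $\w^m$ is $\x$-null. The surjection $\w^{\otimes_Rm}\to\w^m$ has torsion kernel, so $\w^{\otimes_Rm}$ is $\x$-null by \ref{c_compare}.

Set $\delta=\rank_AR$ and $n_0=\delta m$. Take $n\ges n_0$ and any minimal prime $\q$ of $R_n$. The fraction field of $R$ has at most $\delta$ embeddings over $A$ into that of $S$. Hence some map $\sigma$ occurs at least $m$ times among $\sigma_1,\ldots,\sigma_n$. Grouping $m$ of the corresponding factors in \eqref{e_restriction}, we obtain
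\[
\omega_n/\q\omega_n\cong\w^{\otimes_Rm}\otimes_{R,\sigma}N
\]
for some $S$-module $N$. This module is the sum, over $\nu\in N$, of the images of the $A$-linear maps $w\mapsto w\otimes\nu$ defined on $\w^{\otimes_Rm}$. Since $\x$ lies in $A$, it is $\x$-null. Lemma~\ref{l_criterion}, applied to $R_n$, now gives $\ann_{R_n}(\q)\subseteq(\x)R_n$.

(2)$\Rightarrow$(3). A system of parameters of $A$ is also one of $R_n$.

(3)$\Rightarrow$(1). An ideal of height zero lies in a minimal prime, and enlarging an ideal shrinks its annihilator. So we may assume that $\ann_{R_n}(\q)\subseteq(\x)$ for a minimal prime $\q$ and a system of parameters $\x$ of $R_n$. By Lemma~\ref{l_criterion}, the module $\omega_n/\q\omega_n$ is $\x$-null.

Suppose that $\w\overline R$ is principal. As $\overline R$ is local, $\w\overline R=f\overline R$ for some $f\in\w$. Each $\sigma_i$ extends to a map $\overline R\to\overline S$, and the rule
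\[
w_1\otimes\cdots\otimes w_n\longmapsto\sigma_1(w_1/f)\cdots\sigma_n(w_n/f)
\]
defines an $R_n$-linear map $\omega_n/\q\omega_n\to\overline S$. It sends $f\otimes\cdots\otimes f$ to $1$. Hence $[1/\x]=0$ in the top local cohomology of $\overline S$. Since $\x$ is a system of parameters of $\overline S$, this contradicts \ref{c_monomial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_intro_main}]
A Cohen--Macaulay domain is Gorenstein exactly when its canonical ideal is principal. As $R=\overline R$, condition (1) of Theorem~\ref{t_main} says that $R$ is not Gorenstein, and both assertions follow.
\end{proof}

\begin{example}\label{e_cubic}
Let $P=k[[s,t]]$, $R=k[[s^3,s^2t,st^2,t^3]]$, $A=k[[s^3,t^3]]$ and $\x=s^3,t^3$. Let $\p_n$ be the kernel of the multiplication map $R_n\to R$. We claim that $\ann_{R_n}(\p_n)\subseteq(\x)R_n$ if and only if $n\ges5$.

The canonical module of $R$ is $Rs+Rt\subseteq P$. By \eqref{e_restriction}, the module $\omega_n/\p_n\omega_n$ is, modulo torsion, the $R$-submodule $M_n\subseteq P$ generated by the forms of degree $n$. It has finite colength in the direct summand of $P$ consisting of the series all of whose terms have degree congruent to $n$ modulo $3$. By \ref{c_classes} and \ref{c_compare}, $M_n$ is $\x$-null exactly when every form of degree $n$ lies in $(s^3,t^3)P$. This happens exactly when $n\ges5$, so the claim follows from Lemma~\ref{l_criterion}.
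\end{example}

\section{Frobenius powers}\label{s_frobenius}

In this section $Q$ is a complete regular local ring of characteristic $p>0$, and $q,q_0$ denote powers of $p$, including $p^0=1$. For a prime ideal $\fa$ of $Q$, the ring $Q/\fa^{[q]}$ has a single minimal prime, whose annihilator is $(\fa^{[q]}:\fa)/\fa^{[q]}$. The next theorem therefore gives examples for Question~\ref{q_intro} with irreducible spectrum. It also shows that the order of the parameters can be taken to grow linearly with the Frobenius power.

\begin{theorem}\label{t_frobenius}
Let $R=Q/\fa$ be a Cohen--Macaulay domain with canonical ideal $\w$. Let $\x$ be a sequence in $Q$ that maps to a system of parameters of $R$.
\begin{enumerate}[\rm(1)]
\item If $\w\overline R$ is principal, then $(\fa^{[q]}:\fa)\not\subseteq\fa^{[q]}+(\x)$ for all $q$.
\item If $\w\overline R$ is not principal, then there is a $q_0$ such that
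\[
(\fa^{[q_0q]}:\fa)\subseteq\fa^{[q_0q]}+(\x)^{[q]}\quad\text{for all }q\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be a minimal free resolution of $R$ over $Q$, and let $\Phi$ be the transpose of its last differential, so that $\coker\Phi\cong\w$. The Frobenius endomorphism of $Q$ is flat \cite{Ku}. Raising the entries of the differentials of $G$ to the $q$th power therefore gives a minimal free resolution of $R'=Q/\fa^{[q]}$. Thus $R'$ is Cohen--Macaulay, with canonical module $\omega'=\coker\Phi^{[q]}$. (When $\fa=0$, read $\omega'=Q$.)

It follows that $\omega'/\fa\omega'$ is the base change of $\w$ along the $q$th power map of $R$. This module has rank one and surjects onto $\w^{[q]}$, so the kernel of the surjection is torsion. By Lemma~\ref{l_criterion} and \ref{c_compare}, for any sequence $\bm y$ in $Q$ mapping to a system of parameters of $R$,
\begin{equation}\label{e_fedder}
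(\fa^{[q]}:\fa)\subseteq\fa^{[q]}+(\bm y)\iff \w^{[q]}\text{ is $\bm y$-null}\,.
\end{equation}

(1) Write $\w\overline R=f\overline R$ with $f\in\w$. Division by $f^q$ is an $R$-linear map $\w^{[q]}\to\overline R$ that sends $f^q$ to $1$. By \ref{c_monomial}, the module $\w^{[q]}$ is not $\x$-null. Now apply \eqref{e_fedder}.

(2) The ideal $\w^{[q_0]}$ is a reduction of $\w^{q_0}$. By Lemma~\ref{l_vanishing}, it is $\x$-null for some $q_0$. Let $b\in\w^{[q_0]}$. By \eqref{e_zero} there is a $t$ with
\[
(x_1\cdots x_d)^{t-1}b\in(x_1^t,\ldots,x_d^t)\,\w^{[q_0]}\,.
\]
Taking $q$th powers gives
\[
(x_1^q\cdots x_d^q)^{t-1}b^q\in(x_1^{qt},\ldots,x_d^{qt})\,\w^{[q_0q]}\,.
\]
The elements $b^q$ generate $\w^{[q_0q]}$, so this ideal is $\bm y$-null for $\bm y=x_1^q,\ldots,x_d^q$. Again \eqref{e_fedder} applies.
\end{proof}

Theorem~\ref{t_intro_frobenius} is the case $R=\overline R$.

\begin{remark}
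The map $R\to Q/\fa^{[q]}$ induced by the $q$th power map of $Q$ is flat, and its closed fiber is a complete intersection. So in prime characteristic, each complete normal Cohen--Macaulay domain that is not Gorenstein acquires a containment as in Question~\ref{q_intro} after an extension of this kind. In contrast, the fibers of the extensions $R\to R_n$ in Theorem~\ref{t_main} are not Gorenstein when $R$ is not Gorenstein and $n\ges2$.
\end{remark}

\begin{question}
Let $R$ be a complete normal Cohen--Macaulay domain of characteristic zero that is not Gorenstein. Is there a flat local extension of $R$, with complete intersection closed fiber, in which the annihilator of a minimal prime lies in a parameter ideal?
\end{question}

\section{Arbitrary local rings}\label{s_general}

We now remove the Cohen--Macaulay hypothesis and prove a more precise form of Theorem~\ref{t_intro_trace}. The examples that establish Theorem~\ref{t_intro_example} come at the end of the section.

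\begin{chunk}\label{c_trace}
Let $R$ be complete. The \emph{canonical trace} $\tr(\omega)$ is the ideal generated by the images of all $R$-linear maps $\omega\to R$; see \cite{HHS} for the Cohen--Macaulay case. The ring $R$ is \emph{quasi-Gorenstein} if $\omega\cong R$.

Write $R$ as a quotient of a complete Gorenstein local ring $Q$ of dimension $d$. Then $\omega\cong\Hom_Q(R,Q)$. This description shows that every associated prime $\p$ of $\omega$ has $\dim R/\p=d$. It also shows that, for any prime $\p$ with $\dim R/\p=d$, the modules $\omega_\p$ and $R_\p$ have the same finite length. For such a prime, \eqref{e_duality} gives
\[
(0:_\omega\p)\cong\Hom_R(\HH^d_\m(R/\p),E)\,.
\]
Thus $(0:_\omega\p)$ is the canonical module of $R/\p$, and in particular it is torsion-free over $R/\p$.
\end{chunk}

\begin{theorem}\label{t_trace}
Let $R$ be a complete local ring and $\p$ a prime with $\dim R/\p=d$. Set $S=R/\p$. If $\ann_R(\p)\subseteq(\x)$ for a system of parameters $\x$, then
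\[
\tr(\omega)S\subseteq\overline{(\x)S}\,.
\]
\end{theorem}

We need the following known fact. The argument is the one Hochster uses to compare solid closure with integral closure \cite{Ho94}.

\begin{lemma}\label{l_integral}
Let $(S,\n)$ be a complete local domain of dimension $d$ with system of parameters $\x$. If $r\in S$ satisfies $[r/\x]=0$ in $\HH^d_\n(S)$, then $r\in\overline{(\x)}$.
\end{lemma}

\begin{proof}
Let $B$ be an $S$-algebra as in \ref{c_monomial}. Since $[r/\x]=0$ in $\HH^d_\n(B)$, we have $r\in\x B$. Hence $r^j\in(\x)^jB$ for all $j$.

As $\HH^d_\n(B)\neq0$, the isomorphism \eqref{e_duality} provides a nonzero map from $B$ to the canonical module of $S$, which embeds in $S$. Choose an $S$-linear map $\theta\colon B\to S$ and $b\in B$ with $c=\theta(b)\neq0$. Then $cr^j=\theta(r^jb)\in(\x)^j$ for all $j$. Therefore $r\in\overline{(\x)}$ by \cite[Corollary~6.8.12]{HS}.
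\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_trace}]
Fix $\phi\colon\omega\to R$ and $w\in\omega$. By Lemma~\ref{l_integral}, it suffices to show that $[\phi(w)/\x]=0$ in $\HH^d_\m(S)$. This is clear if $\phi(w)\in\p$, so assume $\phi(w)\notin\p$. Then $\phi_\p\colon\omega_\p\to R_\p$ is surjective. It is therefore bijective, as its source and target have the same length.

Let $v\in(0:_\omega\p)$. Then $\phi(v)\in\ann_R(\p)$, so the element
\[
u=\phi(w)v-\phi(v)w
\]
belongs to $(0:_\omega\p)$. As $\phi(u)=0$, the image of $u$ in $\omega_\p$ is zero. Since $(0:_\omega\p)$ is torsion-free over $S$, it follows that $u=0$. The hypothesis now gives
\[
\phi(w)v=\phi(v)w\in\x\omega\,.
\]
Elements of $\x\omega$, viewed as maps $\HH^d_\m(R)\to E$, vanish on $[1/\x]$. Hence $v$ vanishes on $[\phi(w)/\x]$. By \ref{c_trace}, as $v$ varies these are all the maps $\HH^d_\m(S)\to E$. So $[\phi(w)/\x]=0$ in $\HH^d_\m(S)$.
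\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_intro_trace}]
Choose a prime $\p\supseteq I$ with $\dim R/\p=d$, and set $S=R/\p$. Then $\ann_R(\p)\subseteq\ann_R(I)\subseteq(\x)$. We may assume that $n=\ell\ell(R/\tr(\omega))$ is finite, so that $\m^n\subseteq\tr(\omega)$. Theorem~\ref{t_trace} gives $\m^nS\subseteq\overline{\m^\ell S}$. As $d\ges1$, there is a discrete valuation $\nu$ on the fraction field of $S$ that is centered on $\m S$. It yields $n\,\nu(\m S)\ges\ell\,\nu(\m S)$, and hence $\ell\les n$.

If $R$ is quasi-Gorenstein, then $n=0$. Moreover, every ideal $I$ of height zero has $\dim R/I=d$, by \ref{c_trace}. Every system of parameters lies in $\m$, so none can generate an ideal containing $\ann_R(I)$. The same then holds for quasi-Gorenstein rings that are not complete, because annihilators, heights and systems of parameters are preserved by completion.
\end{proof}

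\begin{proof}[Proof of Theorem~\ref{t_intro_example}]
In $S=k[[s,t,y_3,\ldots,y_d]]$ consider
\[
a=s^\ell-t^{\ell+1}\quad\text{and}\quad b=t^\ell-s^{\ell+1}\,.
\]
These are prime elements, since $\ell$ and $\ell+1$ are coprime. They form a regular sequence, since their initial forms are $s^\ell$ and $t^\ell$. Set
\[
R=S[[u,v]]/(bu,\,uv,\,av)\quad\text{and}\quad\p=(u,v)R\,.
\]
As an $S$-module,
\begin{equation}\label{e_decomposition}
R=S\ \oplus\ u\,(S/bS)[[u]]\ \oplus\ v\,(S/aS)[[v]]\,.
\end{equation}
Hence $R$ embeds in the product of the three $d$-dimensional domains $S$, $(S/bS)[[u]]$ and $(S/aS)[[v]]$. So $R$ is reduced of dimension $d$, and $\p$ is one of its three minimal primes. The defining ideal of $R$ has height two and is generated by the maximal minors of
\[
\Phi=\begin{pmatrix}a&u&0\\ b&0&v\end{pmatrix}.
\]
By the Hilbert--Burch theorem, $R$ is Cohen--Macaulay of type two. Its embedding dimension is $d+2$.

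From \eqref{e_decomposition} one reads off that $\ann_R(\p)=aS\cap bS=abR$. Define
\[
x_1=a+v^\ell,\qquad x_2=b+u^\ell,\qquad x_i=y_i^\ell\quad(3\les i\les d)\,.
\]
These elements lie in $\m^\ell$. They form a system of parameters on each of the three components, and hence on $R$. The relations $bu=uv=av=0$ give
\[
ab=x_1x_2-u^\ell x_1-v^\ell x_2\,,
\]
so $\ann_R(\p)\subseteq(\x)$.
\end{proof}

\begin{remark}
In the ring just constructed, \eqref{e_decomposition} also shows that $\ann_R(u+v)=\ann_R(\p)$. Thus the ideal $I$ in Question~\ref{q_intro} can be taken to be principal.

The same ring shows that the restrictions in this section are sharp. One has $\omega=\coker\Phi$. The row vectors $(b,-a)$, $(v,0)$ and $(0,u)$ annihilate $\Phi$ over $R$, so they define maps $\omega\to R$, and $(a,b,u,v)\subseteq\tr(\omega)$. For $d=2$, Theorem~\ref{t_trace} then gives
\[
(\x)S\subseteq\tr(\omega)S\subseteq\overline{(\x)S}\,.
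\]
If in addition $\ell=1$, then $\tr(\omega)=\m$, and equality holds in Theorem~\ref{t_intro_trace}. In particular, the Gorenstein hypothesis in the statement of Simon and Strooker cannot be weakened to nearly Gorenstein in the sense of \cite{HHS}.
\end{remark}

\end{document}
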